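\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of a nonexistence result for the Brezis-Nirenberg problem]{A short proof of a nonexistence result for sign-changing solutions of the Brezis-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain. Iacopetti and Pacella proved that, for $N=4,5,6$ and $\lambda\to0^+$, the problem
\begin{equation*}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u & \hbox{in}\ \Omega\\
u=0 & \hbox{on}\ \partial\Omega
\end{cases}
\end{equation*}
has no sign-changing solutions
$$u_\lambda=PU_{\delta_1,\xi}-PU_{\delta_2,\xi}+w_\lambda,\qquad \delta_2=o(\delta_1),$$
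whose remainder $w_\lambda$ is small in energy and obeys certain pointwise bounds together with its gradient. We prove this in a few lines, by a single rescaling: such solutions would make a nonzero constant solve the equation linearized at a bubble. No Pohozaev identity is used, the three dimensions are treated at once, and the bound on the gradient is not needed.

The same computation allows larger remainders and gives a lower bound for $w_\lambda$ in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}
This note is concerned with the Brezis-Nirenberg problem
\begin{equation}\label{PBN}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u & \hbox{in}\ \Omega\\
u=0 & \hbox{on}\ \partial\Omega,
\end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$, with $N\geq3$, $2^*=\frac{2N}{N-2}$ and $\lambda>0$ small.

Positive solutions exist for all small $\lambda$ as soon as $N\geq4$, by the work of Brezis and Nirenberg \cite{BN}. For radial sign-changing solutions in a ball the threshold is higher. They exist for small $\lambda$ if $N\geq7$ (Cerami, Solimini and Struwe \cite{CSS}), and they do not if $N=4,5,6$ (Atkinson, Brezis and Peletier \cite{ABP}; see also \cite{AY}).

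For $N\geq7$, Iacopetti \cite{Iac} showed that the radial nodal solutions of least energy behave, as $\lambda\to0$, like a tower of two bubbles:
\begin{equation}\label{form}
u_\lambda=PU_{\delta_1,\xi}-PU_{\delta_2,\xi}+w_\lambda,\qquad \delta_i=\delta_i(\lambda)>0,\quad \delta_2=o(\delta_1).
\end{equation}
Here $\xi\in\Omega$, $w_\lambda$ is a remainder, the bubbles
$$U_{\delta,\xi}(x)=\delta^{-\frac{N-2}{2}}U\Big(\frac{x-\xi}{\delta}\Big),\qquad U(y)=\frac{\alpha_N}{(1+|y|^2)^{\frac{N-2}{2}}},\qquad \alpha_N=[N(N-2)]^{\frac{N-2}{4}},$$
solve $-\Delta V=V^{2^*-1}$ in $\R^N$, and $PU_{\delta,\xi}$ is the function in $H_0^1(\Omega)$ with the same Laplacian as $U_{\delta,\xi}$. In the same dimensions, towers were constructed by Iacopetti and Vaira \cite{IV} in symmetric domains, and by Premoselli \cite{Pre} at nondegenerate critical points of the Robin function.

In low dimensions the results are negative. Ben Ayed, El Mehdi and Pacella \cite{BEP} studied the case $N=3$. The main theorem of Iacopetti and Pacella \cite[Theorem 1]{IP} excludes \eqref{form} for $N=4,5,6$ when $w_\lambda\to0$ in $H^1_0(\Omega)$ and
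\begin{equation}\label{hypIP}
|w_\lambda|=o\big(\delta_1^{-\frac{N-2}{2}}\big),\qquad |\nabla w_\lambda|=o\big(\delta_1^{-\frac N2}\big)\qquad\hbox{locally uniformly in }\Omega.
\end{equation}
Their proof applies the Pohozaev identity in the ball of radius $\sqrt{\delta_1\delta_2}$ about $\xi$ and estimates the resulting volume and boundary integrals one by one, with a separate treatment of $N=4$. Dammak \cite{Dam} later extended the result to low energy solutions with no pointwise condition on the remainder, by a longer analysis. A recent account of the subject and of its open problems is given in \cite{LVWW}.

Our purpose is to give a direct proof of the theorem of \cite{IP}. It yields the following statement, in which the second condition in \eqref{hypIP} has been dropped. We write $\|u\|^2:=\int_\Omega|\nabla u|^2\,dx$. A \emph{family} $(u_\lambda)$ is indexed by any set of positive numbers accumulating at zero, for instance a sequence, and all limits are taken as $\lambda\to0$.

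\begin{teo}\label{main}
Let $3\leq N\leq6$ and $\xi\in\Omega$. There is no family of sign-changing solutions of \eqref{PBN} of the form \eqref{form} such that $\|w_\lambda\|\to0$ and $|w_\lambda|=o(\delta_1^{-\frac{N-2}{2}})$ locally uniformly in $\Omega$.
\end{teo}

The idea is to work at the scale $\delta_2$ instead of $\sqrt{\delta_1\delta_2}$. At that scale the wider bubble looks like a constant, so $u_\lambda$ is a bubble perturbed by a constant. If $N\leq 6$ the term $\lambda u_\lambda$ is negligible at the order of this perturbation. The constant must then solve the linearized equation $-\Delta z=(2^*-1)U^{2^*-2}z$, which is absurd.

Normalizing the difference between a solution and a bubble so as to reach the linearized equation is a familiar device in blow-up analysis; see Chen and Lin \cite{CL} and Marques \cite{Mar}. The dimension enters through the comparison of $\lambda\delta_2^2$ with $(\delta_2/\delta_1)^{\frac{N-2}{2}}$, as it does in \cite{IP}. What we add is the observation that, under \eqref{hypIP}, the limit is explicit, so that nothing remains to be estimated.

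Section 2 contains two elementary lemmas and Section 3 the proof of Theorem \ref{main}. The last two sections are complements, not needed for that proof. In Section 4 we allow $w_\lambda$ to be of the order of $\delta_1^{-\frac{N-2}{2}}$; we do not recover the result of \cite{Dam}, since some pointwise control is always assumed. In Section 5 we show that \eqref{hypIP} is impossible for $N\geq7$ as well.

\section{Preliminary results}
From now on we set
$$k:=\frac{N-2}{2},\qquad p:=2^*-1,\qquad g(s):=|s|^{p-1}s,$$
so that $kp=k+2$ and $g\in C^1(\R)$. The point $\xi$ is fixed, and we write $U_\delta:=U_{\delta,\xi}$ and $\varphi_\delta:=U_\delta-PU_\delta$. The first lemma is classical (compare \cite{Rey}).

\begin{lem}\label{proj}
For every $\delta>0$ we have $PU_\delta\geq0$ and $0\leq\varphi_\delta\leq C\delta^k$ in $\Omega$, where $C=\alpha_N\operatorname{dist}(\xi,\partial\Omega)^{2-N}$.
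\end{lem}
\begin{proof}
The function $PU_\delta$ is superharmonic and vanishes on $\partial\Omega$. The function $\varphi_\delta$ is harmonic, and its boundary values $U_\delta$ lie in $[0,C\delta^k]$. Apply the maximum principle.
\end{proof}

In \cite{IP} it is tacitly understood that both bubbles concentrate, that is, $\delta_1\to0$. The only role of the next lemma is to show that this follows from the stated hypotheses. We use the best Sobolev constant $S$, for which $\int_{\R^N}U_\delta^{2^*}dx=S^{N/2}$ (see \cite{Tal}), and the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$ in $\Omega$.

\begin{lem}\label{conc}
Let $N\geq3$. If $(u_\lambda)$ is a family of sign-changing solutions of \eqref{PBN} of the form \eqref{form} and $\|w_\lambda\|\to0$, then $\delta_1\to0$.
\end{lem}
\begin{proof}
Testing \eqref{PBN} with $u_\lambda^\pm\not\equiv0$ gives $(1-\lambda/\lambda_1)\|u_\lambda^\pm\|^2\leq S^{-2^*/2}\|u_\lambda^\pm\|^{2^*}$, hence $\|u_\lambda\|^2\geq2S^{N/2}-o(1)$. On the other hand,
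$$\|PU_\delta\|^2=\int_\Omega U_\delta^p\,PU_\delta\,dx\leq\int_\Omega U_\delta^{2^*}dx\leq\min\big\{S^{N/2},\ \alpha_N^{2^*}|\Omega|\,\delta^{-N}\big\}.$$
If $\delta_1\to\infty$ along a sequence, \eqref{form} would give $\|u_\lambda\|^2\leq S^{N/2}+o(1)$. Thus $\delta_1$ stays bounded and $\delta_2\to0$.

Suppose that $\delta_1\to\delta>0$ along a sequence. Since $\int_\Omega(PU_{\delta_2})^p\,dx\leq\delta_2^k\int_{\R^N}U^p\,dy\to0$, we get $u_\lambda\to PU_\delta$ in $L^p(\Omega)$. Passing to the limit in \eqref{PBN} we find $(PU_\delta)^p=-\Delta PU_\delta=U_\delta^p$, which is false near $\partial\Omega$.
\end{proof}

\section{Proof of the nonexistence theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that such a family exists. By Lemma \ref{conc}, $\delta_1\to0$. Let $t:=(\delta_2/\delta_1)^k$, which tends to zero, and define on the unit ball $B$ of $\R^N$
$$v_\lambda(y):=-\delta_2^k\,u_\lambda(\xi+\delta_2y),\qquad z_\lambda:=\frac{U-v_\lambda}{t}.$$
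By \eqref{form} and Lemma \ref{proj},
\begin{equation}\label{z}
z_\lambda(y)=U\Big(\frac{\delta_2}{\delta_1}\,y\Big)+\delta_1^k\,(\varphi_{\delta_2}-\varphi_{\delta_1}+w_\lambda)(\xi+\delta_2y)=\alpha_N+\delta_1^k\,w_\lambda(\xi+\delta_2y)+o(1)
\end{equation}
uniformly in $B$. Subtracting $-\Delta v_\lambda=g(v_\lambda)+\lambda\delta_2^2v_\lambda$ from $-\Delta U=g(U)$ and dividing by $t$, we obtain
\begin{equation}\label{eqz}
-\Delta z_\lambda=a_\lambda z_\lambda-\mu_\lambda v_\lambda,
\end{equation}
where
$$a_\lambda:=\int_0^1g'(U-stz_\lambda)\,ds,\qquad \mu_\lambda:=\frac{\lambda\delta_2^2}{t}=\lambda\,\delta_1^{\frac{N-2}{2}}\delta_2^{\frac{6-N}{2}}.$$

By \eqref{z} and the hypothesis on $w_\lambda$, we have $z_\lambda\to\alpha_N$ uniformly in $B$. Therefore $v_\lambda=U-tz_\lambda\to U$ and $a_\lambda\to pU^{p-1}$ uniformly in $B$. Moreover $\mu_\lambda\to0$, because $N\leq6$. Letting $\lambda\to0$ in \eqref{eqz}, in the sense of distributions, gives
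$$0=-\Delta\alpha_N=p\,\alpha_N\,U^{p-1}\qquad\hbox{in }B,$$
a contradiction.
\end{proof}

\begin{rem}
The pointwise bound on $w_\lambda$ was used only in the ball $B_{\delta_2}(\xi)$. Consequently either one of the two conditions in \eqref{hypIP} is enough. Indeed, the second one makes the oscillation of $w_\lambda$ on $B_{\delta_1}(\xi)$ equal to $o(\delta_1^{-k})$, while by the H\"older and Sobolev inequalities the mean of $|w_\lambda|$ on that ball is $O(\delta_1^{-k}\|w_\lambda\|)=o(\delta_1^{-k})$.
\end{rem}

\section{About the assumption on $w_\lambda$}
The smallness of $\delta_1^kw_\lambda$ in the core of the narrow bubble is not essential. Boundedness suffices there, provided that the remainder does not cancel the wide bubble, whose height is $\alpha_N\delta_1^{-k}$, outside the core.

\begin{teo}\label{bounded}
Let $3\leq N\leq6$, $\xi\in\Omega$, $R_0>0$ and $0<\theta<\alpha_N$. There is no family of solutions of \eqref{PBN} of the form \eqref{form}, with $\delta_1\to0$, such that for every fixed $R>R_0$
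$$\limsup_{\lambda\to0}\ \sup_{|x-\xi|<R\delta_2}\delta_1^k|w_\lambda(x)|<\infty,\qquad\quad \limsup_{\lambda\to0}\ \sup_{R_0\delta_2<|x-\xi|<R\delta_2}\delta_1^k|w_\lambda(x)|\leq\theta.$$
\end{teo}
\begin{proof}
Suppose that there is one. Formulas \eqref{z} and \eqref{eqz} hold on any fixed ball for small $\lambda$, and $z_\lambda$ is bounded there. Hence $v_\lambda\to U$ and $a_\lambda\to pU^{p-1}$ locally uniformly, and again $\mu_\lambda\to0$. By interior elliptic estimates, a subsequence of $z_\lambda$ converges locally uniformly to a smooth solution of
$$-\Delta z=pU^{p-1}z\quad\hbox{in }\R^N,\qquad z\geq\alpha_N-\theta\quad\hbox{for }|y|>R_0.$$
The spherical mean $\bar z(r)$ of $z$ solves the same equation, and so does
$$Z(r):=\frac{\partial U_{\delta,0}}{\partial\delta}\Big|_{\delta=1}=k\,\alpha_N\,\frac{r^2-1}{(1+r^2)^{N/2}},\qquad r=|y|.$$
The Wronskian $r^{N-1}(\bar z'Z-\bar zZ')$ is constant and vanishes at $r=0$, so $\bar z/Z$ is constant for $r>1$. Thus $\bar z(r)\to0$ as $r\to\infty$, contradicting $\bar z(r)\geq\alpha_N-\theta>0$ for $r>R_0$.
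\end{proof}

\section{Size of the remainder for $N\geq7$}
When $N\geq7$ the coefficient $\mu_\lambda$ need not tend to zero. For the towers of \cite{IV,Pre} the parameters $\delta_1$ and $\delta_2$ are of order $\lambda^{\frac1{N-4}}$ and $\lambda^{\frac{3N-10}{(N-4)(N-6)}}$, so $\mu_\lambda$ is of order one, and the proof of Theorem \ref{bounded} breaks down. The argument of Section 3 survives, because the term containing $\mu_\lambda$ can be removed by the choice of a test function.

\begin{teo}\label{high}
Let $N\geq7$, $\xi\in\Omega$, and let $(u_\lambda)$ be a family of solutions of \eqref{PBN} of the form \eqref{form} with $\delta_1\to0$. Then
$$\liminf_{\lambda\to0}\ \sup_{|x-\xi|<\delta_2}\delta_1^k|w_\lambda(x)|>0.$$
\end{teo}
\begin{proof}
Otherwise, by \eqref{z}, we have $z_\lambda\to\alpha_N$ and $a_\lambda\to pU^{p-1}$ uniformly in $B$ along a sequence. Since $v_\lambda=U-tz_\lambda$, equation \eqref{eqz} reads
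$$-\Delta z_\lambda=(a_\lambda+\lambda\delta_2^2)z_\lambda-\mu_\lambda U.$$
As $p-1\neq1$, the functions $U$ and $U^{p-1}$ are linearly independent on $B$. So there is $\psi\in C_c^\infty(B)$ with $\int_BU\psi\,dy=0$ and $\int_BU^{p-1}\psi\,dy=1$. Testing with $\psi$ gives
$$-\int_Bz_\lambda\,\Delta\psi\,dy=\int_B(a_\lambda+\lambda\delta_2^2)\,z_\lambda\,\psi\,dy,$$
and in the limit $0=p\,\alpha_N$, a contradiction.
\end{proof}

\begin{rem}
By Theorems \ref{main} and \ref{high}, no tower of two bubbles satisfies \eqref{hypIP}, in any dimension. In particular no family meets the hypotheses of \cite[Theorem 3]{IP}, which derives the two concentration speeds above from \eqref{hypIP} when $N\geq7$. This does not affect the existence results of \cite{IV,Pre}. The order $\delta_1^{-k}$ in Theorem \ref{high} agrees with the pointwise upper bounds obtained in \cite[Section 3]{Pre} for the linear problem associated with a tower.
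\end{rem}

\end{document}
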